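\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red!70!black,citecolor=green!50!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Web}{\mathbf{Web}_q(\mathfrak{g}_2)}
\newcommand{\uw}{\underline{w}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\us}{\underline{s}}
\newcommand{\wcap}{\mathrm{cap}}
\newcommand{\wcup}{\mathrm{cup}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
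\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\newcommand{\web}[1]{\begin{tikzpicture}[scale=.42,semithick,draw=blue!70!black,
  baseline={([yshift=-.8ex]current bounding box.center)}]#1\end{tikzpicture}}
\tikzset{dd/.style={thin,double,double distance=1.1pt}}

\title{A short proof of the triple clasp formulas for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, free of computer calculation, of the recursive formulas of Bodish and Wu for the clasps in Kuperberg's $G_2$ web category. All of the coefficients come from one product of six $\mathfrak{sl}_2$ operators acting on a fundamental representation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Earlier Clasp Formulas}

The first example of a clasp is the Jones--Wenzl projector $C_n$, which projects the $n$th tensor power of the vector representation of $U_q(\mathfrak{sl}_2)$ onto its largest summand. Put $[n]=(q^n-q^{-n})/(q-q^{-1})$. In the Temperley--Lieb category with circle value $-[2]$, Wenzl's recursion \cite{Wenzl} reads
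\[
C_{n+1}=C_n\ot\id+\frac{[n]}{[n+1]}\,(C_n\ot\id)\circ\big(\id\ot(\wcup\circ\wcap)\big)\circ(C_n\ot\id).
\]
Kuperberg \cite{Kup} constructed web categories for the Lie algebras of rank two and named the analogous idempotents clasps. Recursions followed for $\mathfrak{sl}_3$ \cite{OY,Kim} and for $\mathfrak{sp}_4$ \cite{Kim,Bod}. Elias \cite{Elias} introduced triple clasp expansions in type $A$, identified their coefficients as inverses of local intersection forms, and conjectured a product formula for these forms. Martin and Spencer \cite{MS} proved his conjecture using skew Howe duality. The $G_2$ case is the following theorem.

\begin{thm}[Bodish--Wu \cite{BW}]\label{main}
Let $\uw$ be a word of weight $\lambda$ in the fundamental weights of $\mathfrak g_2$, and let $\varpi$ be a fundamental weight. Then
\[
C_{\uw\varpi}=C_{\uw}\ot\id-\sum_{\mu\ne\varpi}\ \sum_{i,j}\big((t^{\mu}_{\lambda,\varpi})^{-1}\big)_{ij}\;
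(C_{\uw}\ot\id)\circ\D({}^iELL_\mu)\circ C_{\uu_{\lambda+\mu}}\circ{}^jELL_\mu\circ(C_{\uw}\ot\id).
\]
Here $\mu$ runs over weights of $V(\varpi)$, and $i,j$ index the admissible elementary light ladders of weight $\mu$ from Section \ref{ladders}. The matrices $t^\mu_{\lambda,\varpi}$ are given by Formulas \eqref{tscalar} and \eqref{tmatrix}. They are invertible, and they equal the local intersection forms.
\end{thm}

The proof in \cite{BW} derives twenty-two coupled recursions for the intersection forms by graphical calculation, checks the proposed solutions in SAGE, and concludes with a simultaneous induction. We know of no other proof in the literature. In this paper we compute the forms directly. There is no recursion to solve, no induction on $\lambda$, and no clasp is ever expanded.

\subsection{Connection to the Extremal Projector}

Let $\pi$ be the projector of $V(\lambda)\ot V(\varpi)$ onto its isotypic component of type $\lambda+\mu$. We apply $\pi$ to $v_\lambda\ot v$, where $v_\lambda$ is the highest weight vector, and keep only the coefficient of $v_\lambda$. This gives an operator on the weight space $V(\varpi)_\mu$, which has dimension one or two. We compute it in two ways. Expanding $\pi$ in light ladders gives the inverse of the intersection form, multiplied by a constant which does not depend on $\lambda$. On the other hand, the operator is a product over the six positive roots (Proposition \ref{product}).

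The second description is known. It amounts to the factorization of the extremal projector \cite{AST,KT}, combined with Mudrov's expression for the contravariant form on singular vectors \cite{Mud}. We do not quote these results, but prove what we need from one computation in the tensor product of an $\mathfrak{sl}_2$ module with the vector representation. Up to normalization, our operators $Z_i(r)$ are those of Zhelobenko \cite{Zh} and of the dynamical Weyl group \cite{TV,EV}, and our $T_i$ are Lusztig's \cite[Chapter 5]{Lus}. The idea of obtaining their braid relation from the Verma identity comes from \cite{TV,EV}, and \cite{EV} also reduces the rank one case to the vector representation. What we add is a short derivation using only finite dimensional modules, the application to clasps, and the evaluation of the constants for $G_2$ webs.

\subsection{Organization of the Paper}

Section \ref{webs} sets up webs, clasps and light ladders, and states the three results which we quote. Section \ref{formula} gives the coefficients, establishes the product formula, evaluates the constants, and ends with the proof of Theorem \ref{main}. None of the lemmas of \cite{BW} is assumed.

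\section{Webs, Clasps and Ladders for $\mathfrak g_2$}\label{webs}

\subsection{The Web Category}

We work over $\mathbb C(q)$ with $q$ an indeterminate, and we normalize webs as in \cite[Section 2.1]{BW}.

\begin{definition}
The pivotal category $\Web$ has as objects the words in two self-dual letters $\varpi_1$ (a single strand) and $\varpi_2$ (a double strand). Its morphisms are linear combinations of planar trivalent graphs, up to isotopy, with at most one double strand at each vertex. We define $Y_{ij}^k:\varpi_i\varpi_j\to\varpi_k$ and $\mathsf H:\varpi_1\varpi_2\to\varpi_2\varpi_1$ by
\[
Y_{11}^1=\web{\draw(-.8,-1)--(0,0)--(.8,-1) (0,0)--(0,1);}\qquad
Y_{11}^2=\web{\draw(-.8,-1)--(0,0)--(.8,-1);\draw[dd](0,0)--(0,1);}\qquad
Y_{12}^1=\web{\draw(-.8,-1)--(0,0)--(0,1);\draw[dd](0,0)--(.8,-1);}\qquad
Y_{22}^2=\web{\draw(-.5,-.4)--(.5,-.4)--(0,.4)--cycle;
 \draw[dd](-.5,-.4)--(-1,-1) (.5,-.4)--(1,-1) (0,.4)--(0,1);}\qquad
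\mathsf H=\web{\draw(0,-1)--(0,0)--(1.3,0)--(1.3,1);\draw[dd](0,0)--(0,1) (1.3,0)--(1.3,-1);}\ ,
\]
and we write $\D$ for reflection in a horizontal line. The relations are as follows. The single and double circles equal the quantum dimensions $\frac{[2][7][12]}{[4][6]}$ and $\frac{[7][8][15]}{[3][4][5]}$ of the fundamental representations. The webs $Y_{11}^1\circ\wcup$ and $Y_{11}^1\circ\D(Y_{11}^2)$ are zero, as is the triangle with single sides, two double legs and one single leg. Finally,
\begin{gather}
Y_{11}^1\circ\D(Y_{11}^1)=-\frac{[3][8]}{[2][4]}\,\id,\qquad Y_{11}^2\circ\D(Y_{11}^2)=-[2]\,\id,\label{bigons}\\
\web{\draw(-.7,-1)--(0,-.5)--(.7,-1) (-.7,1)--(0,.5)--(.7,1);\draw[dd](0,-.5)--(0,.5);}
\ =\ \web{\draw(-1,-1)--(-.5,0)--(-1,1) (1,-1)--(.5,0)--(1,1) (-.5,0)--(.5,0);}
\ -\frac1{[2]}\ \web{\draw(-.5,-1)--(-.5,1) (.5,-1)--(.5,1);}
\ +\frac1{[3]}\ \web{\draw(-.7,-1)--(0,-.5)--(.7,-1) (-.7,1)--(0,.5)--(.7,1) (0,-.5)--(0,.5);}
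\ +\frac{[4][6]}{[2]^2[12]}\ \web{\draw(-.7,-1)arc(180:0:.7) (-.7,1)arc(180:360:.7);}\ .\label{switch}
\end{gather}
\end{definition}

The relations are preserved by $\D$. They are also preserved by the \textbf{bar involution}, which fixes every diagram and replaces $q$ by $q^{-1}$.

\subsection{Results on Representations}

\begin{notation}
Write $(a,b)=a\varpi_1+b\varpi_2$ and $\rho=(1,1)$. The simple roots are $\alpha_1=(2,-1)$, which is short, and $\alpha_2=(-3,2)$. Put $q_1=q$, $q_2=q^3$, $[n]_1=[n]$ and $[n]_2=[3n]/[3]$. Our conventions for $U_q(\mathfrak g_2)$ are those of \cite{Jan}, so
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\]
Let $U_i$ be the copy of $U_{q_i}(\mathfrak{sl}_2)$ attached to $\alpha_i$, and let $U^+$ be generated by $E_1,E_2$. All modules are finite dimensional of type $\mathbf 1$, hence semisimple. The irreducible module $V(\lambda)$ has highest weight vector $v_\lambda$. If a vector $x$ spans its weight space, $x^*$ denotes the functional which is $1$ on $x$ and $0$ on the other weight spaces.
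\end{notation}

The weights of $V(\varpi_1)$ are the six short roots and zero. Those of $V(\varpi_2)$ are the twelve roots and zero. All these weight spaces are lines, except for the plane $V(\varpi_2)_0$. Note that a weight space which is a line lies in the longest irreducible $U_i$-summand of its $\alpha_i$-string.

\begin{notation}
Given a reduced word $(i_1,\dots,i_6)$ for the longest element of the Weyl group $W$, put $w_n=s_{i_n}\cdots s_{i_1}$ and $\beta_n=w_{n-1}^{-1}\alpha_{i_n}$. Outside Section \ref{projectors} the word is $(1,2,1,2,1,2)$, so that
\[
(\beta_1,\dots,\beta_6)=(\alpha_1,\ 3\alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2).
\]
For a weight $\mu$ of $V(\varpi)$, let $k_n(\mu)$ be the largest $k$ such that $\mu+k\beta_n$ is a weight of $V(\varpi)$.
\end{notation}

Beyond the basic theory in \cite{Jan}, we quote three results. The first two are also used in \cite{BW}.

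\begin{thm}[{\cite[Theorems 5.1 and 6.10]{Kup}}]
There is a fully faithful monoidal functor from $\Web$ to $U_q(\mathfrak g_2)$-modules which sends $\varpi_i$ to $V(\varpi_i)$.
\end{thm}

We identify webs with their images. A word $\uw$ gives a tensor product $V(\uw)$ with highest weight $\wt\uw$, the sum of the letters. We write $v_{\uw}$ for the tensor product of the highest weight vectors.

\begin{thm}[{\cite[Theorem 2.1]{PRV}}]\label{PRV}
Let $\lambda=(a,b)$ and $\lambda+\mu$ be dominant. The multiplicity of $V(\lambda+\mu)$ in $V(\lambda)\ot V(\varpi)$ is the dimension of the joint kernel of $E_1^{a+1}$ and $E_2^{b+1}$ on $V(\varpi)_\mu$, computed at $q=1$.
\end{thm}

\begin{thm}[Verma identity, {\cite[Section 39.3]{Lus}}; see also {\cite[Lemma 2]{EV}}]\label{verma}
Let $\nu$ be dominant and put $m_n=\pair{\nu}{\beta_n}$. The product of divided powers $F_{i_6}^{(m_6)}\cdots F_{i_1}^{(m_1)}$ is the same for both reduced words. Equivalently, so is $E_{i_1}^{(m_1)}\cdots E_{i_6}^{(m_6)}$.
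\end{thm}

\subsection{Clasps and Neutral Diagrams}

\begin{definition}
The \textbf{clasp} $C_{\uw}$ is the projector of $V(\uw)$ onto its unique summand $V(\wt\uw)$. A \textbf{neutral diagram} is a composite of maps of the form $\id\ot\mathsf H\ot\id$ and $\id\ot\D(\mathsf H)\ot\id$.
\end{definition}

\begin{lemma}\label{claspsym}
Clasps are fixed by $\D$ and by the bar involution.
\end{lemma}

\begin{proof}
Every other summand of $V(\uw)$ occurs in some $V(\uu)$ with $\wt\uu<\wt\uw$, whereas $V(\wt\uw)$ does not. So $C_{\uw}$ is the only non-zero idempotent which composes to zero with all maps to and from such words $\uu$. Both symmetries preserve this property.
\end{proof}

\begin{lemma}\label{neutral}
Let $\inv(\uw)$ count the pairs of letters of $\uw$ in which $\varpi_2$ precedes $\varpi_1$. There is a scalar $\eta\neq0$ such that every neutral diagram $\uw\to\uw'$ sends $v_{\uw}$ to $\eta^{\inv(\uw')-\inv(\uw)}v_{\uw'}$.
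\end{lemma}

\begin{proof}
Define $\eta$ by $\mathsf Hv_{\varpi_1\varpi_2}=\eta\, v_{\varpi_2\varpi_1}$. It suffices to show that $\D(\mathsf H)\circ\mathsf H$ fixes $v_{\varpi_1\varpi_2}$. Apply \eqref{switch} to its internal double edge. The first term contains the vanishing triangle. The second is the identity, by \eqref{bigons}. The last two factor through $\varpi_1\varpi_1$ and $\varpi_1$, where the weight $\varpi_1+\varpi_2$ does not occur.
\end{proof}

\subsection{The Light Ladders}\label{ladders}

\begin{definition}
For each weight $\mu$ of $V(\varpi)$ we define a \textbf{ladder} $L_{\mu,\varpi}:\ux\,\varpi\to\uy$ with $\wt\uy-\wt\ux=\mu$. Put $L_{\varpi,\varpi}=\id$. If Table \ref{table} lists the vertex $Y_{ij}^k$ next to $\mu$, put
\begin{equation}\label{step}
L_{\mu,\varpi_j}=L_{\mu+\varpi_i,\varpi_k}\circ(\id\ot Y_{ij}^k).
\end{equation}
For each $\mu\ne0$ in the table, put
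\begin{equation}\label{bend}
L_{-\mu,\varpi}=(\id\ot\wcap)\circ(\D(L_{\mu,\varpi})\ot\id):\ \uy\,\varpi\to\ux.
\end{equation}
The zero weight of $V(\varpi_2)$ has two ladders, ${}^1L_{0,\varpi_2}=Y_{12}^1$ and ${}^2L_{0,\varpi_2}=Y_{22}^2$. For all other weights the left superscript takes a single value and may be omitted.
\end{definition}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c|c|c|c}
\varpi&\mu&\text{vertex}&\ux&\uy&k_1(\mu)\dots k_6(\mu)&k_1(-\mu)\dots k_6(-\mu)&N_{\pm\mu,\varpi}\\ \hline
\varpi_1&(1,0)&&\emptyset&1&000000&112110&1\\
&(-1,1)&Y_{11}^2&1&2&100000&001121&-1\\
&(-2,1)&Y_{11}^1&11&2&211000&000011&1\\
&(0,0)&Y_{11}^1&1&1&101010&101010&-1/[2]\\ \hline
\varpi_2&(0,1)&&\emptyset&2&000000&013231&1\\
&(-3,1)&Y_{12}^1&111&2&323100&000001&-1\\
&(-1,0)&Y_{12}^1&11&1&212120&100010&1/[3]\\
&(-2,1)&Y_{12}^1&11&2&212010&001021&1/[3]\\
&(3,-2)&Y_{22}^2&22&111&000132&310000&1\\
&(1,-1)&Y_{22}^2&12&11&102121&201000&-1/[3]
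\end{array}
\]
\caption{The weights of multiplicity one, up to sign. In the words $\ux$ and $\uy$, the letter $i$ stands for $\varpi_i$. The last column defines the constants in Formula \eqref{tscalar}.}\label{table}
\end{table}

\begin{example}
These rules reproduce the twenty-one diagrams of \cite[Section 2.5]{BW}. For instance,
\[
L_{(-1,0),\varpi_2}=\web{\draw(0,-1)--(0,1) (0,0)--(1,0)--(1,-1);\draw[dd](1,0)to[out=0,in=90](2,-1);}\ ,\qquad
L_{(1,0),\varpi_2}=\web{\draw(0,-1)--(0,1) (0,0)--(1,0)--(1,1);\draw[dd](1,0)to[out=0,in=90](2,-1);}\ ,\qquad
L_{(1,-1),\varpi_2}=\web{\draw(0,-2)--(0,1) (0,0)--(1,0)--(1,1) (2,-.6)--(1.5,-1.3)--(2.5,-1.3)--cycle;
\draw[dd](1,0)to[out=0,in=90](2,-.6) (1.5,-1.3)--(1.5,-2) (2.5,-1.3)--(2.5,-2);}\ .
\]
\end{example}

\begin{definition}
Let $\wt\uw=\lambda$, and fix a word $\uu_\nu$ of each dominant weight $\nu$. A ladder ${}^jL_{\mu,\varpi}:\ux\,\varpi\to\uy$ is \textbf{admissible} if $\lambda-\wt\ux$ is dominant. In that case choose a word $\us$ of weight $\lambda-\wt\ux$. The \textbf{elementary light ladder} ${}^jELL_\mu$ is the composite
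\[
\uw\,\varpi\longrightarrow\us\,\ux\,\varpi\xrightarrow{\ \id\ot{}^jL_{\mu,\varpi}\ }\us\,\uy\longrightarrow\uu_{\lambda+\mu},
\]
where the outer maps come from any neutral diagrams $\uw\to\us\,\ux$ and $\us\,\uy\to\uu_{\lambda+\mu}$. Put
\[
{}^jLL_\mu=C_{\uu_{\lambda+\mu}}\circ{}^jELL_\mu\circ(C_{\uw}\ot\id):\ V(\lambda)\ot V(\varpi)\to V(\lambda+\mu).
\]
The \textbf{local intersection form} $\kappa=\kappa^\mu_{\lambda,\varpi}$ is the matrix, indexed by admissible ladders, with ${}^iLL_\mu\circ\D({}^jLL_\mu)=\kappa_{ij}\,C_{\uu_{\lambda+\mu}}$.
\end{definition}

By Lemma \ref{claspsym}, the matrix $\kappa$ is symmetric and bar invariant.

\begin{lemma}\label{count}
If $\lambda+\mu$ is dominant, the number of admissible ladders of weight $\mu$ is the multiplicity of $V(\lambda+\mu)$ in $V(\lambda)\ot V(\varpi)$.
\end{lemma}

\begin{proof}
Use Theorem \ref{PRV}. If $V(\varpi)_\mu$ is a line, the multiplicity is $1$ when $a\ge k_1(\mu)$ and $b\ge k_6(\mu)$, and $0$ otherwise. Table \ref{table} shows that $\wt\ux=(k_1(\mu),k_6(\mu))$ and $\wt\uy=(k_1(-\mu),k_6(-\mu))$, as required. On the Cartan subalgebra, $E_1^2=E_2^2=0$ and the kernels of $E_1,E_2$ are distinct lines. So there the multiplicity is the number of non-zero coordinates of $\lambda$.
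\end{proof}

\section{The Triple Clasp Formula}\label{formula}

\subsection{The Coefficients}

For $\lambda=(a,b)$ put $r_n=\pair{\lambda+\rho}{\beta_n}$, that is,
\[
(r_1,\dots,r_6)=(a+1,\ a+b+2,\ 2a+3b+5,\ a+2b+3,\ a+3b+4,\ b+1).
\]
If $V(\varpi)_\mu$ is a line, then
\begin{equation}\label{tscalar}
t^\mu_{\lambda,\varpi}=N_{\mu,\varpi}\prod_{n=1}^6\ \prod_{j=1}^{k_n(\mu)}\frac{[r_n+\pair{\mu}{\beta_n}+j]_{i_n}}{[r_n-j]_{i_n}}.
\end{equation}

\begin{example}
Substituting Table \ref{table} into \eqref{tscalar} gives the nineteen scalars listed in \cite[Section 3.1]{BW}. The last row gives
\[
t^{(1,-1)}_{\lambda,\varpi_2}=-\frac1{[3]}\cdot\frac{[a+3]}{[a]}\cdot\frac{[2a+3b+5][2a+3b+6]}{[2a+3b+4][2a+3b+3]}\cdot\frac{[3a+6b+9]}{[3a+6b+6]}\cdot\frac{[a+3b+4]}{[a+3b+2]}\cdot\frac{[3b+3]}{[3b]}.
\]
\end{example}

For the zero weight of $V(\varpi_2)$, define
\[
e_1=\begin{pmatrix}[2]&0\\1&0\end{pmatrix},\qquad
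e_2=\begin{pmatrix}0&[3]\\0&[2]_2\end{pmatrix},\qquad
B=\begin{pmatrix}[2][3]&[3]\\ {[3]}&[2]_2\end{pmatrix},\qquad
R_n=1-\frac{[r_n]_{i_n}}{[r_n-1]_{i_n}}\,e_{i_n}.
\]
If $a,b\ge1$, then
\begin{equation}\label{tmatrix}
t^{0}_{\lambda,\varpi_2}=B^{-1}R_1R_2R_3R_4R_5R_6.
\end{equation}
The second row of $B^{-1}e_1$ and the first column of $e_2$ are zero. Hence $R_1$ can be omitted from the $(2,2)$ entry, and $R_6$ from the $(1,1)$ entry. If $a=0<b$, only ${}^2L$ is admissible, and $t^0_{\lambda,\varpi_2}$ means the $(2,2)$ entry written in this way. If $b=0<a$, it means the $(1,1)$ entry.

We have $\det B=\frac{[2][3][12]}{[4][6]}$ and $\det R_n=-[r_n+1]_{i_n}/[r_n-1]_{i_n}$. So \eqref{tmatrix} has the determinant found in \cite{BW}:
\[
\frac{[4][6][a+2][3b+6][a+3b+5][2a+3b+6][3a+3b+9][3a+6b+12]}{[2][3][12][a][3b][a+3b+3][2a+3b+4][3a+3b+3][3a+6b+6]}.
\]

\begin{remark}
Bodish and Wu defer the individual entries of this matrix to an appendix. Formula \eqref{tmatrix} takes the place of those expressions, and we do not rewrite it in their form. The matrix itself is uniquely determined by the expansion in Theorem \ref{main}, because the proof shows that the diagrams in the sum are linearly independent.
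\end{remark}

\subsection{Extremal Weights}

Formula \eqref{tscalar} contains the $G_2$ case of the clasp conjecture of \cite{Elias,BW}.

\begin{corollary}
If $\mu\in W\varpi$ and its ladder is admissible, then
\[
t^\mu_{\lambda,\varpi}=\pm\prod_{n\,:\,\pair{\mu}{\beta_n}<0}\frac{[\pair{\lambda+\rho}{\beta_n}]_{i_n}}{[\pair{\lambda+\mu+\rho}{\beta_n}]_{i_n}}.
\]
\end{corollary}

\begin{proof}
Here $N_{\mu,\varpi}=\pm1$ and $k_n(\mu)=\max(0,-\pair{\mu}{\beta_n})$, so the inner product in \eqref{tscalar} telescopes.
\end{proof}

\subsection{A Product Formula for Isotypic Projectors}\label{projectors}

\begin{definition}
In a $U_q(\mathfrak{sl}_2)$-module, let $u$ be a vector of weight $d$ with $Eu=0$, and put $u_k=F^{(k)}u$. Write $l=d-k$, so that $u_k$ has weight $m=l-k$. Define linear operators by
\begin{equation}\label{TZ}
Tu_k=(-1)^kq^{k(l+1)}\,u_l,\qquad Z(r)u_k=\prod_{j=1}^k\frac{[j-r]}{[j+r+m]}\ u_l .
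\end{equation}
Here $r\ge0$ is an integer, and $Z(r)$ is defined on vectors of weight $m\ge-r$.
\end{definition}

Both operators commute with module maps. On a weight space $M_m$ with $m\geq 0$ they have the following properties.
\begin{enumerate}
\item[(a)] On vectors killed by $E$, we have $Z(r)=T=F^{(m)}$.
\item[(b)] $Z(1)$ kills the image of $F$.
\item[(c)] $Z(0)$ is inverse to $E^{(m)}:M_{-m}\to M_m$, because $E^{(m)}u_l=\prod_{j=1}^k\frac{[j+m]}{[j]}\,u_k$.
\end{enumerate}

\begin{lemma}\label{rankone}
Let $x_+$ be a highest weight vector of the $U_q(\mathfrak{sl}_2)$-module $V(n)$, and let $x_-=F^{(n)}x_+$. For any module $M$, and any $v\in M$ of weight at least $-r-n$, the operators on $V(n)\ot M$ satisfy
\[
(x_-^*\ot\id)\,T=T\,(x_+^*\ot\id),\qquad (x_-^*\ot\id)\,Z(r)(x_+\ot v)=Z(r+n)v.
\]
\end{lemma}

\begin{proof}
First let $n=1$. We may assume that $M=V(d)$, with basis $u_k$ as above, and we set $u_{-1}=u_{d+1}=0$. The summands $V(d+1)$ and $V(d-1)$ of the tensor product have bases
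\[
y_k=x_+\ot u_k+q^{-l-1}x_-\ot u_{k-1},\qquad z_{k-1}=[k]\,x_+\ot u_k-q^k[l+1]\,x_-\ot u_{k-1}.
\]
Indeed, $Ey_0=Ez_0=0$, $Fy_{k-1}=[k]y_k$ and $Fz_{k-1}=[k]z_k$. In particular,
\begin{gather}
(x_-^*\ot\id)y_{l+1}=q^{-k}u_l,\qquad (x_-^*\ot\id)z_l=-q^{l+1}[k]\,u_l,\label{low}\\
[d+1]\,x_+\ot u_k=q^k[l+1]\,y_k+q^{-l-1}z_{k-1}.\label{CG}
\end{gather}
We have $Ty_k=(-1)^kq^{k(l+2)}y_{l+1}$ and $Tz_{k-1}=(-1)^{k-1}q^{(k-1)(l+1)}z_l$. By \eqref{low}, the map $x_-^*\ot\id$ sends these vectors to $Tu_k$ and $[k]Tu_k$. This is the first identity.

For the second, take $v=u_k$. The case $k=0$ follows from \eqref{low}. For $k\ge1$ put $c=\prod_{j=1}^{k-1}\frac{[j-r]}{[j+r+m+1]}$. Then $Z(r)z_{k-1}=c\,z_l$ and $Z(r)y_k=c\frac{[k-r]}{[l+r+1]}y_{l+1}$. By \eqref{low} and \eqref{CG}, the left side is
\[
\frac{c}{[d+1]}\left(\frac{[l+1][k-r]}{[l+r+1]}-[k]\right)u_l=c\,\frac{[-r]}{[l+r+1]}\,u_l=Z(r+1)u_k,
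\]
where we used $[k][l+r+1]-[k-r][l+1]=[r][k+l+1]$.

For general $n$, embed $V(n)$ in $V(1)^{\ot n}$ by $x_+\mapsto x_+^{\ot n}$. Then $x_-\mapsto x_-^{\ot n}$, since $y_{d+1}=x_-\ot u_d$. Now remove the $n$ factors one at a time.
\end{proof}

We return to $\mathfrak g_2$, and write $T_i$ and $Z_i(r)$ for the operators \eqref{TZ} of $U_i$. Given a reduced word, put
\[
T=T_{i_6}\cdots T_{i_1},\qquad Z(\chi)=Z_{i_6}(\pair{\chi}{\beta_6})\cdots Z_{i_1}(\pair{\chi}{\beta_1}).
\]
The second operator is defined on vectors of weight $\mu$ whenever $\chi$ and $\chi+\mu$ are dominant. In $V(\lambda)$, put $x_0=v_\lambda$ and $x_n=F_{i_n}^{(\pair{\lambda}{\beta_n})}x_{n-1}$. The vector $x_n$ spans the weight space of weight $w_n\lambda$, and $E_{i_n}x_{n-1}=F_{i_n}x_n=0$.

\begin{lemma}\label{shift}
Let $M$ be a module and $v\in M_\mu$. If $\lambda$, $\chi$ and $\chi+\lambda+\mu$ are dominant, then the operators on $V(\lambda)\ot M$ satisfy
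\[
(x_6^*\ot\id)\,T=T\,(v_\lambda^*\ot\id),\qquad (x_6^*\ot\id)\,Z(\chi)(v_\lambda\ot v)=Z(\chi+\lambda)v.
\]
\end{lemma}

\begin{proof}
Fix $n$ and put $i=i_n$. The module $U_ix_{n-1}$ is irreducible, with highest vector $x_{n-1}$ and lowest vector $x_n$. Choose a $U_i$-linear projection $p$ of $V(\lambda)$ onto it which preserves weights. Both $x_{n-1}^*$ and $x_n^*$ factor through $p$. So Lemma \ref{rankone} gives $(x_n^*\ot\id)T_i=T_i(x_{n-1}^*\ot\id)$, and the first identity follows.

Let $\zeta_n$ be the image of $v_\lambda\ot v$ under the first $n$ factors of $Z(\chi)$. The Demazure module $U^+x_n$ contains $U^+x_{n-1}$, and it is stable under $U_i$ because $F_ix_n=0$. By induction, $\zeta_n\in U^+x_n\ot M$. All weights of $U^+x_{n-1}$ are at least $w_{n-1}\lambda$, so $p$ maps this space to the line through $x_{n-1}$. Thus $(p\ot\id)\zeta_{n-1}=x_{n-1}\ot(x_{n-1}^*\ot\id)\zeta_{n-1}$, and Lemma \ref{rankone} gives
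\[
(x_n^*\ot\id)\zeta_n=Z_i(\pair{\chi+\lambda}{\beta_n})\,(x_{n-1}^*\ot\id)\zeta_{n-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{product}
Let $V$ be a module, let $\lambda$ and $\nu=\lambda+\mu$ be dominant, and let $\pi$ be the projector of $V(\lambda)\ot V$ onto its isotypic component of type $\nu$. Then for $v\in V_\mu$,
\[
(v_\lambda^*\ot\id)\,\pi(v_\lambda\ot v)=T^{-1}Z(\lambda+\rho)\,v.
\]
\end{proposition}

\begin{proof}
Put $M=V(\lambda)\ot V$. We claim that $Z(\rho)=T\pi$ on $M_\nu$. By (c) and Theorem \ref{verma}, the operator $Z(0)$ on $(V(\rho)\ot M)_{\rho+\nu}$ does not depend on the reduced word. Neither does $x_6\in V(\rho)$. Lemma \ref{shift}, applied to $V(\rho)\ot M$ with $\chi=0$, shows that $Z(\rho)$ on $M_\nu$ does not depend on it either.

The first factor of $Z(\rho)$ may therefore be taken to be $Z_1(1)$ or $Z_2(1)$, as we please. By (b), $Z(\rho)$ kills $F_1M_{\nu+\alpha_1}+F_2M_{\nu+\alpha_2}$, which is the kernel of $\pi$ on $M_\nu$. The image of $\pi$ on $M_\nu$ consists of highest weight vectors, and on these $Z(\rho)=T$ by six applications of (a). This proves the claim. Now Lemma \ref{shift} gives
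\[
T(v_\lambda^*\ot\id)\pi(v_\lambda\ot v)=(x_6^*\ot\id)T\pi(v_\lambda\ot v)=(x_6^*\ot\id)Z(\rho)(v_\lambda\ot v)=Z(\lambda+\rho)v.\qedhere
\]
\end{proof}

\subsection{Leading Terms of Light Ladders}

\begin{notation}
For scalars, matrices or operators, $f\doteq g$ means that $f=q^ng$ for some integer $n$. If two non-zero bar invariant matrices satisfy $f\doteq g$, then they are equal. This lets us ignore powers of $q$ until the end.
\end{notation}

\begin{definition}
The \textbf{leading terms} of a ladder $L={}^jL_{\mu,\varpi}:\ux\,\varpi\to\uy$ are the functional $\phi_j$ on $V(\varpi)_\mu$ and the vector $h_j\in V(\varpi)_\mu$ given by
\[
L(v_{\ux}\ot v)=\phi_j(v)\,v_{\uy},\qquad h_j=(v_{\ux}^*\ot\id)\,\D(L)v_{\uy}.
\]
They do not depend on $\lambda$.
\end{definition}

\begin{lemma}\label{compare}
Fix $\uw$, $\varpi$ and a weight $\mu$ with an admissible ladder, and let $i,j$ index the admissible ladders of weight $\mu$.
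\begin{enumerate}
\item If the $\phi_j$ are linearly independent, and so are the $h_j$, then $\kappa$ is invertible.
\item If $\kappa$ is invertible, then the projector of $V(\lambda)\ot V(\varpi)$ onto its isotypic component of type $\lambda+\mu$ is $\pi=\sum_{i,j}(\kappa^{-1})_{ij}\,\D({}^iLL_\mu)\circ{}^jLL_\mu$, and
\begin{equation}\label{key}
T^{-1}Z(\lambda+\rho)=\sum_{i,j}(\kappa^{-1})_{ij}\,h_i\phi_j\qquad\text{on }V(\varpi)_\mu.
\end{equation}
\item If $\kappa$ is invertible and $V(\varpi)_\mu$ is a line, then
\begin{equation}\label{keyscalar}
\phi(h)\doteq\kappa\prod_{n=1}^6\ \prod_{j=1}^{k_n(\mu)}\frac{[r_n-j]_{i_n}}{[r_n+\pair{\mu}{\beta_n}+j]_{i_n}}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\uu=\uu_{\lambda+\mu}$. A clasp is the identity on the highest weight space. So by Lemma \ref{neutral},
\[
{}^jLL_\mu(v_{\uw}\ot v)=\eta^e\phi_j(v)\,v_{\uu},\qquad (v_{\uw}^*\ot\id)\,\D({}^jLL_\mu)v_{\uu}=\eta^{-e}h_j,
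\]
where $e=\inv(\us\,\ux)-\inv(\uw)+\inv(\uu)-\inv(\us\,\uy)$. This exponent does not depend on $j$, because $\ux=\uy$ when there are two ladders.

Under the hypothesis of (1), the ${}^jLL_\mu$ are thus independent, and so are their reflections. By Lemma \ref{count} they are bases for the maps to and from $V(\lambda+\mu)$. Composition pairs these two spaces perfectly, by semisimplicity, so $\kappa$ is invertible. Conversely, if $\kappa$ is invertible, both families are bases. The sum in (2) then fixes the image of each $\D({}^jLL_\mu)$ and kills the other isotypic components, so it is $\pi$. Proposition \ref{product} gives \eqref{key}.

For (3), the $n$th factors of $T$ and of $Z(\lambda+\rho)$ both start from the line of weight $w_{n-1}\mu$. On this line \eqref{TZ} applies with $k=k_n(\mu)$, $m=\pair{\mu}{\beta_n}$ and $r=r_n$. Take the ratio of the two expressions in \eqref{TZ}.
\end{proof}

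It remains to evaluate the constants $\phi_i(h_j)$. Label each boundary point of a web $f$ by a weight of multiplicity one. This selects a matrix coefficient of $f$ and one of $\D(f)$, and we call their product the \textbf{square} of the coefficient. It does not depend on the choice of weight vectors. For example, $\phi(h)$ is the square of a coefficient of the ladder.

\begin{lemma}\label{bending}
Bending a leg of a web between the top and the bottom, and negating its weight, changes the square only by a power of $q$.
\end{lemma}

\begin{proof}
The square is multiplied by $\wcap\circ(p_\xi\ot\id)\circ\wcup$, where $p_\xi$ is the projection onto a weight line. Cups and caps are unique up to scalars, so $g\mapsto\wcap\circ(g\ot\id)\circ\wcup$ is a multiple of the quantum trace. The multiple is $1$, since circles equal quantum dimensions. The quantum trace of $p_\xi$ is a power of $q$.
\end{proof}

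For a vertex $Y=Y_{ij}^k$ define linear maps
\[
A=Y(v_{\varpi_i}\ot-):V(\varpi_j)\to V(\varpi_k),\qquad A'=(v_{\varpi_i}^*\ot\id)\,\D(Y):V(\varpi_k)\to V(\varpi_j).
\]
If $V(\varpi_j)_\xi$ and $V(\varpi_k)_{\xi+\varpi_i}$ are lines, then $A'A$ acts on the first by the square of a coefficient of $Y$, which we call $\gamma_{ij}^k(\xi)$. The coproduct gives $E_sA\doteq AE_s$ and $F_sA'=A'F_s$ for $s=1,2$. Hence
\begin{equation}\label{transport}
F_s\,(A'A)\,E_s\doteq A'\,(F_sE_s)\,A.
\end{equation}
Let $\epsilon$ and $\epsilon'$ be the scalars by which $F_sE_s$ acts on the two lines above. When $\gamma_{ij}^k(\xi+\alpha_s)$ is also defined, \eqref{transport} says that
\begin{equation}\label{ratio}
\epsilon\,\gamma_{ij}^k(\xi+\alpha_s)\doteq\epsilon'\,\gamma_{ij}^k(\xi).
\end{equation}
These scalars are read from the weights: on a line $c$ steps below the top of its $\alpha_s$-string and $d$ steps above the bottom, $F_sE_s=[c]_s[d+1]_s$.

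\begin{lemma}\label{vertices}
We have
\begin{gather*}
\gamma_{11}^2(-1,1)\doteq\gamma_{11}^1(-2,1)\doteq\gamma_{12}^1(-3,1)\doteq-1,\\
\gamma_{11}^1(0,0)\doteq-\frac1{[2]},\qquad\gamma_{12}^1(-1,0)\doteq-\frac{[2]}{[3]},\qquad\gamma_{12}^1(-2,1)\doteq-\frac1{[3]}.
\end{gather*}
\end{lemma}

\begin{proof}
Take $\lambda=\varpi=\varpi_1$ and $\mu=0$ in \eqref{keyscalar}. Then $\kappa$ is the first bigon in \eqref{bigons}, so
\[
\gamma_{11}^1(0,0)\doteq-\frac{[3][8]}{[2][4]}\cdot\frac{[1][6][4]}{[3][8][6]}=-\frac1{[2]}.
\]
By \eqref{ratio} with $s=1$, we have $\gamma_{11}^1(-2,1)\doteq[2]\,\gamma_{11}^1(0,0)$.

Let $Q=U_1v_{\varpi_1}$, which has weights $(1,0)$ and $(-1,1)$. The $\varpi_2$ weight space of $V(\varpi_1)^{\ot2}$ is the middle weight space of $Q\ot Q$. By \eqref{bigons}, $\D(Y_{11}^2)\circ Y_{11}^2$ acts there as $-[2]$ times the projector onto the $U_1$-invariant line. That projector has diagonal entries $q^{\mp1}/[2]$, as one sees from \eqref{CG} with $d=k=1$. So the coefficients of $Y_{11}^2$ with inputs $(1,0),(-1,1)$, in either order, have square $\doteq-1$. One order gives $\gamma_{11}^2(-1,1)$. Bending two legs in the other gives $\gamma_{12}^1(0,-1)\doteq-1$. Four uses of \eqref{ratio} now finish the proof:
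\[
\begin{array}{c|ccccc}
\xi&(0,-1)&(-3,1)&(-1,0)&(1,-1)&(-2,1)\\ \hline
\gamma_{12}^1(\xi)\doteq&-1&-1&-[2]/[3]&-1/[3]&-1/[3]\\
s&2&1&1&2&\\
\epsilon'/\epsilon&1&[2]/[3]&[2]/[2]^2&1&
\end{array}\qedhere
\]
\end{proof}

\begin{lemma}\label{zero}
Let $\phi_1,h_1$ and $\phi_2,h_2$ be the leading terms of $Y_{12}^1$ and $Y_{22}^2$. Then $h_1,h_2$ is a basis of $V(\varpi_2)_0$ in which $F_iE_i$ has matrix $e_i$, and the matrix $G=(\phi_i(h_j))$ satisfies $G\doteq-B^{-1}$. Moreover, $\gamma_{22}^2(3,-2)\doteq\gamma_{22}^2(1,-1)\doteq-1$.
\end{lemma}

\begin{proof}
In this proof $e_i$ denotes the operator $F_iE_i=E_iF_i$ on $V(\varpi_2)_0$. Its eigenvalues are $[2]_i$ and $0$, and its kernel is the line of $U_i$-invariants. Also $\tr(e_1e_2)=[3]$, since this trace is the scalar by which $E_2F_1E_1F_2=F_1(E_2F_2)E_1$ acts on $V(\varpi_2)_{\alpha_2}$.

The vector $v_{\varpi_1}$ spans a trivial $U_2$-summand, and $v_{\varpi_2}$ spans a trivial $U_1$-summand. So $\phi_1,h_1$ are $U_2$-invariant and $\phi_2,h_2$ are $U_1$-invariant:
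\begin{equation}\label{kill}
\phi_1e_2=0,\qquad e_2h_1=0,\qquad\phi_2e_1=0,\qquad e_1h_2=0.
\end{equation}
For our two vertices, $A'A=h_i\phi_i$ on the zero weight space. So \eqref{transport}, with $s=i$ and on the weight $-\alpha_i$, gives
\begin{equation}\label{ends}
\phi_1(e_1h_1)\doteq\gamma_{12}^1(-2,1)\doteq-1/[3],\qquad\phi_2(e_2h_2)\doteq\gamma_{22}^2(3,-2).
\end{equation}

Next we use $Y_{22}^2=Y_{11}^2\circ(\id\ot Y_{12}^1)\circ(\D(Y_{11}^2)\ot\id)$. If $v\in\ker e_1$, then $Y_{12}^1(-\ot v)$ is $U_1$-linear, so it acts on $Q=U_1v_{\varpi_1}$ by the scalar $\phi_1(v)$. Since $\D(Y_{11}^2)v_{\varpi_2}\in Q\ot Q$, relation \eqref{bigons} gives $\phi_2(v)=-[2]\phi_1(v)$. Dually, if $\psi$ is a $U_1$-invariant functional of weight zero, then $(\id\ot\psi)\D(Y_{12}^1)$ acts on $Q$ by $\psi(h_1)$, and so $\psi(h_2)=-[2]\psi(h_1)$. The projector onto the $U_1$-invariants is $1-e_1/[2]$. Together with \eqref{kill}, this shows that
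\begin{equation}\label{triangle}
\phi_2=\phi_1(e_1-[2]),\qquad h_2=(e_1-[2])h_1.
\end{equation}

By \eqref{ends}, $e_1h_1\ne0$. If $h_2$ were zero, then $h_1$ would span the image of $e_1$, giving $e_2e_1=0$ and contradicting $\tr(e_1e_2)=[3]$. As $e_1h_2=0$, the vectors $h_1,h_2$ form a basis. Equations \eqref{kill} and \eqref{triangle} give the matrix of $e_1$ and the first column of $e_2$. The traces of $e_1e_2$ and $e_2$ give the second column.

The columns of $B$ are the coordinates of $[3]e_1h_1$ and $e_2h_2$. By \eqref{kill}, $GB$ is diagonal, with entries $[3]\phi_1(e_1h_1)$ and $\phi_2(e_2h_2)$. These are equal, because
\[
\phi_2(e_2h_2)=\phi_1(e_1e_2h_2)=[3]\,\phi_1(e_1h_1)\doteq-1.
\]
Hence $GB\doteq-1$, and $\gamma_{22}^2(3,-2)\doteq-1$ by \eqref{ends}. Finally, apply \eqref{ratio} with $\xi=(1,-1)$ and $s=1$, where $\epsilon=\epsilon'=[3]$.
\end{proof}

\begin{corollary}\label{constants}
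If $V(\varpi)_\mu$ is a line, the leading terms of $L_{\mu,\varpi}$ satisfy $\phi(h)\doteq N_{\mu,\varpi}$.
\end{corollary}

\begin{proof}
For $\mu=\varpi$ we have $\phi(h)=1$. Rule \eqref{step} multiplies $\phi(h)$ by $\gamma_{ij}^k(\mu)$. Rule \eqref{bend} preserves it up to a power of $q$, by Lemma \ref{bending}. Going down Table \ref{table} with the eight values from Lemmas \ref{vertices} and \ref{zero} produces its last column.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{constants} and Lemma \ref{zero}, the hypothesis of Lemma \ref{compare}(1) always holds, so every $\kappa$ is invertible. The idempotent $C_{\uw}\ot\id$ is the sum of the isotypic projectors of $V(\lambda)\ot V(\varpi)$, and the one of type $\lambda+\varpi$ is $C_{\uw\varpi}$. Lemmas \ref{count} and \ref{compare}(2) therefore give the stated expansion, with $\kappa$ in place of $t$. Both $\kappa$ and $t$ are bar invariant, so it remains to show that $\kappa\doteq t$.

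If $V(\varpi)_\mu$ is a line, this follows from \eqref{keyscalar} and Corollary \ref{constants}. These also show that no denominator in \eqref{tscalar} vanishes.

On $V(\varpi_2)_0$, Formula \eqref{TZ} says that $T_i=1-q_ie_i$, and that the $n$th factor of $Z(\lambda+\rho)$ is
\[
S_n=1-\frac{[r_n]_{i_n}}{[r_n+1]_{i_n}}\,e_{i_n}.
\]
If $r_n\ne1$, then $S_n=R_n^{-1}$. The operator $T_2T_1$ has determinant $q^8$ and trace $2-q[2]-q^3[2]_2+q^4[3]=q^4$. By the Cayley--Hamilton theorem, $T=(T_2T_1)^3=-q^{12}$. So \eqref{key} becomes
\begin{equation}\label{last}
-S_6\cdots S_1\doteq\sum_{i,j}(\kappa^{-1})_{ij}\,h_i\phi_j.
\end{equation}

If $a,b\ge1$, the right side has matrix $\kappa^{-1}G\doteq-\kappa^{-1}B^{-1}$ in the basis $h_1,h_2$. Hence $\kappa\doteq B^{-1}R_1\cdots R_6$.

If $a=0<b$, the right side is $\kappa^{-1}h_2\phi_2$. Compose \eqref{last} on the left with $\phi_2R_2\cdots R_6$ and use $\phi_2S_1=\phi_2$ to get $\kappa\doteq-\phi_2(R_2\cdots R_6h_2)$. If $b=0<a$, the right side is $\kappa^{-1}h_1\phi_1$. Apply \eqref{last} to $R_1\cdots R_5h_1$ and use $S_6h_1=h_1$ to get $\kappa\doteq-\phi_1(R_1\cdots R_5h_1)$. Since $-G\doteq B^{-1}$, these are the required diagonal entries of \eqref{tmatrix}. If $a=b=0$, no ladder of weight zero is admissible.
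\end{proof}

\end{document}
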